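\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Oo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\title{\bf Polynomial models for germs of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Calsamiglia and Sad on extending plane foliation germs with a meromorphic first integral to compact surfaces. The proof yields more: every germ of meromorphic function of two variables is rational in suitable coordinates. The surface can therefore always be the projective plane, and no hypothesis on the blow-up is needed. We also give an elementary proof, with explicit examples, of their theorem on germs without polynomial models.
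\end{abstract}

\section{Introduction}

The problem studied here is to decide when a germ of holomorphic foliation at $0\in\C^2$ has a {\bf polynomial model}, that is, when it is equivalent to the germ defined by a polynomial 1-form. Two germs, of foliations or of functions, are called equivalent if one is the pull-back of the other by a germ of biholomorphism of $(\C^2,0)$. Polynomial foliations extend to $\mathbb P^2$. More generally, a germ is {\bf algebraic-like} if it is equivalent to a germ of an algebraic foliation on some algebraic surface.

Calsamiglia and Sad \cite{CS} studied the class $T$ of singular germs whose blow-up is regular, and the subclass $T_1$ of those having a single tangency, of order 1, with the exceptional divisor. The levels of $(y^2-x^3)/x^2$ give an element of $T_1$. Their extension theorem \cite[Theorem 3]{CS} says that a germ in $T$ with a meromorphic first integral is algebraic-like. Our main purpose is to prove it simply.

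Some hypothesis is necessary. Genzmer and Teyssier \cite{GT} showed by a Baire-type argument that certain saddle-nodes have no polynomial model, and \cite[Theorem 1]{CS} carries that argument over to $T_1$. Later Ram\'{\i}rez \cite{R} obtained an explicit non-dicritical example by looking at the transcendence degree of the coefficients of a formal invariant. We apply his idea to the invariant used in \cite{CS}, and so dispense with both the gluing construction and the Baire argument.

\begin{theorem}\label{t1}
Let $c=(c_n)_{n\ge1}$ be a bounded sequence of complex numbers which are algebraically independent over $\Q$. The foliation $\F_c$ defined by
\begin{equation}\label{example}
\Big(y+\sum_{n\ge1}c_nx^{n+1}\Big)(y\,dx-x\,dy)+x^3\,dx=0
\end{equation}
belongs to $T_1$ and has no polynomial model. These foliations represent uncountably many equivalence classes.
\end{theorem}

We turn to germs with a first integral. A holomorphic function with an isolated critical point is equivalent to one of its Taylor polynomials. Cerveau and Mattei \cite{CM} proved the analogous statement for a quotient $f/g$ when $g\,df-f\,dg$ has an isolated zero. The difficulty lies in the curves along which this form may vanish; for $(y^2-x^3)/x^2$ it vanishes on $x=0$. Casale \cite{Ca} proved the extension theorem in $T_1$, and \cite[Theorem 2]{CS} gives a polynomial model in $T_1$ under a genericity assumption. Genzmer and Mol \cite{GM} then showed that every meromorphic germ is equivalent to an algebraic function. Whether it is equivalent to a rational one is recorded as an open question in \cite[\S4]{PR}. Our main result answers it.

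\begin{theorem}\label{t2}
Every germ of meromorphic function at $(\C^2,0)$ is equivalent to the germ of a rational function.
\end{theorem}

For foliations this gives at once the following statement.

\begin{theorem}\label{t3}
Every germ of foliation at $(\C^2,0)$ with a non-constant meromorphic first integral has a polynomial model with a rational first integral. In particular it is algebraic-like, the surface being $\mathbb P^2$.
\end{theorem}

Theorem \ref{t3} contains Theorems 2 and 3 of \cite{CS}. It also settles the question, raised there, of whether the extension theorem holds with polynomial models.

The proof of the extension theorem in \cite{CS} transfers the foliation to $\mathbb D\times\mathbb P^1$, desingularizes a variety of rational functions, approximates an arc in it by an algebraic curve, and ends with a determinacy theorem for dicritical foliations. The work closest to ours is \cite{GM}. There, as here, the curves of zeros $p=0$ of $g\,df-f\,dg$ are kept under control through equations $f-cg=p^{n+1}u$. Genzmer and Mol count the germs $p$ among the unknowns. Their system is thus nonlinear, and they treat it with the Artin--P\l oski--Popescu approximation theorem. They conclude with two results of \cite{CM}, on the triviality of unfoldings and on the field of first integrals.

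Our observation is that the germs $p$ can be made polynomial first, and then kept fixed. The system becomes {\it linear}. It therefore has polynomial solutions close to $(f,g)$, and the whole segment from $(f,g)$ to such a solution consists of solutions. Integrating one vector field along this segment gives the change of coordinates. Apart from basic facts on $\C\{x,y\}$ (unique factorization, the Nullstellensatz, parametrization of a branch) and on differential equations, the only result used is the Artin--Rees lemma.

Theorem \ref{t1} is proved in Sections 2 and 3. The proof of Theorems \ref{t2} and \ref{t3} occupies Sections 4 to 6 and makes no use of the earlier ones.

\section{Preliminaries}

Let $\F\in T_1$. We use the chart $y=tx$ of the blow-up, where the exceptional divisor is $E=\{x=0\}$, and we suppose that the tangency occurs at $t=0$. Near this point the leaves are the graphs of the solutions of an equation
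$$
\frac{dx}{dt}=W(x,t),\qquad W(0,0)=0,\quad \kappa:=\partial_tW(0,0)\ne0 .
$$
Let $X(t,\tau)$ be the solution vanishing at $t=\tau$. Then
$$
X(t,\tau)=(t-\tau)V(t,\tau),\qquad V(t,\tau)=\frac{\kappa}{2}(t+\tau)+\cdots ,
$$
so $V(i(\tau),\tau)=0$ defines a germ $i(\tau)=-\tau+\cdots$. This is the {\bf involution} of $\F$; it exchanges the points where a local leaf meets $E$. An equivalence tangent to the identity lifts to a map fixing each point of $E$, and hence does not change $i$.

\begin{lemma}\label{field}
If $\F$ is defined by a 1-form with an isolated zero whose Taylor coefficients lie in a field $K\subset\C$, then the Taylor coefficients of $i$ lie in $K$.
\end{lemma}

\begin{proof}
The series $W$ is obtained by substituting $y=tx$, dividing by a power of $x$ and inverting a unit, so its coefficients lie in $K$. With $D=\partial_t+W\partial_x$ we have
$$
X(t,\tau)=\sum_{k\ge1}\frac{(t-\tau)^k}{k!}\,(D^kx)(0,\tau).
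$$
Thus $V$ has coefficients in $K$, and so does the implicit function $i$.
\end{proof}

\section{Computing Involutions}

For the foliations (\ref{example}) the coefficients can be recovered from the involution.

\begin{lemma}\label{recover}
For every bounded sequence $c$, the foliation $\F_c$ belongs to $T_1$, and each $c_n$ lies in the field generated by the Taylor coefficients of its involution.
\end{lemma}

\begin{proof}
1) Put $\psi(x)=\sum c_nx^n$. In the charts $y=tx$ and $x=\sigma y$ the form (\ref{example}) becomes
$$
x^3\big[dx-(t+\psi(x))\,dt\big]\quad\text{and}\quad
y^3\big[(1+\sigma\psi(\sigma y)+\sigma^3y)\,d\sigma+\sigma^4\,dy\big].
$$
The forms in brackets have no zero on $E$. The only tangency with $E$ is at $t=0$, and it has order 1. So $\F_c\in T_1$ and $W=t+\psi(x)$.

2) Since $X$ has order 2 at the origin, $\xi(u,\tau)=\tau^{-2}X(\tau u,\tau)$ is holomorphic for $|u|<2$ and small $\tau$. It satisfies
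$$
\partial_u\xi=u+\sum_{n\ge1}c_n\tau^{2n-1}\xi^n,\qquad \xi(1,\tau)=0 .
$$
Write $\xi=\sum\xi_k(u)\tau^k$, so that $\xi_0=(u^2-1)/2$. Fix $n$ and let $K=\Q(c_1,\dots,c_{n-1})$. Integrating order by order we find
$$
\xi_0,\dots,\xi_{2n-2}\in K[u],\qquad
\xi_{2n-1}-c_n\int_1^u\xi_0(v)^n\,dv\in K[u].
$$
Now write $i(\tau)/\tau=-1+\sum_{k\ge1}u_k\tau^k$ and take the coefficient of $\tau^k$ in the identity $\xi(i(\tau)/\tau,\tau)=0$. As $\xi_0'(-1)=-1$, it expresses $u_k-\xi_k(-1)$ as a polynomial over $\Q$ in $u_1,\dots,u_{k-1}$ and the coefficients of $\xi_0,\dots,\xi_{k-1}$. Hence $u_1,\dots,u_{2n-2}\in K$ and
$$
u_{2n-1}+c_n\int_{-1}^{1}\xi_0(v)^n\,dv\in K .
$$
The integral is a nonzero rational number, so $c_n\in K(u_{2n-1})$. The lemma follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $\F_c=\phi^*\G$, where $\G$ is defined by a 1-form with an isolated zero and Taylor coefficients in a field $K$. Let $L=D\phi(0)$, and let $K'$ be generated over $K$ by the four entries of $L$. The foliation $L^*\G$ is defined over $K'$. It has the same involution as $\F_c$, because $L^{-1}\circ\phi$ is tangent to the identity. By Lemmas \ref{field} and \ref{recover}, all the $c_n$ lie in $K'$. Thus {\it at most four of the $c_n$ are algebraically independent over $K$.}

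If $\G$ were polynomial, $K$ could be taken finitely generated over $\Q$, and $\Q(c_1,c_2,\dots)$ would have finite transcendence degree. So $\F_c$ has no polynomial model.

Finally, choose a transcendence basis of $\mathbb R$ over $\Q$ inside $(0,1)$ and split it into uncountably many disjoint infinite sequences. If $c$ and $c'$ are two of them, the $c_n$ are algebraically independent over $K=\Q(c'_1,c'_2,\dots)$. Hence $\F_c$ and $\F_{c'}$ are not equivalent.
\end{proof}

By the Lindemann--Weierstrass theorem one may take, for instance, $c_n=e^{-\sqrt{\ell_n}}$, where $\ell_n$ is the $n$-th prime.

\section{Adapting Cerveau--Mattei}

From now on $\Oo=\C\{x,y\}$, with maximal ideal $\m$. For $f,g\in\Oo$ we put
$$
\omega(f,g)=g\,df-f\,dg .
$$
A function is said to divide a 1-form when it divides both coefficients.

The next lemma is proved by the classical path method of finite determinacy, and the case $h=1$ is the theorem of Cerveau and Mattei mentioned above. Restricting to perturbations that respect the critical curves is an idea familiar from non-isolated singularities of holomorphic functions (see \cite{Si}).

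\begin{lemma}\label{path}
Suppose that $\omega=\omega(f,g)\neq0$, and let $h$ be a greatest common divisor of its coefficients. There is an integer $N\ge1$ with the following property. If $a,b\in\m^N$ and
\begin{equation}\label{div}
h\mid ga-fb,\qquad h\mid\omega(f+sa,\,g+sb)\quad\text{for all }s\in\C,
\end{equation}
then $(f+a)/(g+b)$ is equivalent to $f/g$.
\end{lemma}

\begin{proof}
1) Write $\omega=h\,(A\,dx+B\,dy)$. The germs $A$ and $B$ have no common factor, so by the Nullstellensatz the ideal $J=(A,B)$ contains some $\m^k$. We take $N=k+\operatorname{ord}h+2$.

Put $f_s=f+sa$ and $g_s=g+sb$. Then
$$
\omega_s:=\omega(f_s,g_s)=\omega+s\,\omega'+s^2\omega'',
$$
where $\omega'$ and $\omega''$ have coefficients in $\m^{N-1}$. By (\ref{div}) for $s=\pm1$, both are divisible by $h$. The coefficients of $\omega'/h$ and $\omega''/h$, and the function $(ga-fb)/h$, therefore lie in $\m^{k+1}\subset\m J$. Regarding 1-forms as rows and vector fields as columns, we may thus write
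$$
\omega_s=\omega\,(I+sC'+s^2C''),\qquad ga-fb=\omega\,v,
$$
where the $2\times2$ matrices $C',C''$ and the column $v$ have entries in $\m$. The matrix $I+sC'+s^2C''$ is the identity at the origin, so it is invertible for all $|s|\le2$ on a fixed neighborhood of the origin. In particular $\omega_1\ne0$, and so $g_1\ne0$. The vector field
$$
Z_s=-(I+sC'+s^2C'')^{-1}v
$$
is holomorphic in $(x,y,s)$ and satisfies
\begin{equation}\label{homol}
Z_s(0)=0,\qquad \omega_s(Z_s)+ga-fb=0 .
\end{equation}

2) Let $\phi_s$ be defined by $\partial_s\phi_s=Z_s\circ\phi_s$ and $\phi_0=\mathrm{id}$. Since the origin is stationary, $\phi_s$ exists near it for all $s\in[0,1]$ and is a germ of biholomorphism of $(\C^2,0)$.

Fix $z$ near $0$ with $g(z)\ne0$, and consider the analytic functions $\lambda(s)=f_s(\phi_s(z))$ and $\mu(s)=g_s(\phi_s(z))$ on $[0,1]$. As $g_sa-f_sb=ga-fb$, equation (\ref{homol}) gives
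$$
\mu\lambda'-\lambda\mu'=\big(\omega_s(Z_s)+g_sa-f_sb\big)(\phi_s(z))=0 .
$$
Hence $g(z)\lambda(s)=f(z)\mu(s)$ for small $s$, and by analyticity for all $s\in[0,1]$. Taking $s=1$ we get $(f_1/g_1)\circ\phi_1=f/g$.
\end{proof}

\section{A Model}

We first identify the factors of $h$: they are multiple components of members of the pencil spanned by $f$ and $g$. This fact is well known (compare \cite[Proposition 3.2]{GM}).

\begin{lemma}\label{crit}
Let $f,g\in\Oo$ be relatively prime, with $\omega(f,g)\ne0$. If an irreducible germ $p$ divides $\omega(f,g)$ exactly $n\ge1$ times, then $p^{n+1}$ divides $\alpha f+\beta g$ for some $(\alpha,\beta)\in\C^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
Exchanging $f$ and $g$ if necessary, we assume that $p\nmid g$. Let $\gamma$ parametrize the branch $p=0$. Since $\gamma^*\omega(f,g)=0$, the function $(f\circ\gamma)/(g\circ\gamma)$ is a constant $c$. The nonzero germ $f-cg$ can then be written $p^mu$, with $m\ge1$ and $p\nmid u$. We have
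$$
\omega(f,g)=\omega(p^mu,g)=p^{m-1}\big(m\,gu\,dp+p\,\omega(u,g)\big).
$$
Now $p\nmid dp$, because one partial derivative of $p$ has order $\operatorname{ord}p-1$. So $p$ does not divide the form in parentheses, and $m=n+1$.
\end{proof}

Next we choose coordinates in which these curves have polynomial equations. This too is classical (see \cite[\S3]{PR}), and it follows from the simplest case of Lemma \ref{path}.

\begin{lemma}\label{model}
Let $p_1,\dots,p_r\in\Oo$ be irreducible and pairwise relatively prime. There is a germ of biholomorphism $\phi$ of $(\C^2,0)$ such that each $p_j\circ\phi$ is a unit times a polynomial.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. Let $P=p_1\cdots p_r$. If an irreducible $p$ divided $dP=\omega(P,1)$, Lemma \ref{crit} would give $p^2\mid\alpha P+\beta$. This forces $\beta=0$ and $p^2\mid P$, which is false. Hence Lemma \ref{path} applies to the pair $(P,1)$ with $h=1$, and (\ref{div}) is automatic.

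Let $N$ be the corresponding integer, and choose polynomials $q_j\equiv p_j \bmod \m^N$. Taking $a=q_1\cdots q_r-P$ and $b=0$, we obtain $\phi$ with
$$
(p_1\circ\phi)\cdots(p_r\circ\phi)=q_1\cdots q_r .
$$
On the left there are $r$ irreducible factors, and on the right $r$ non-units. By unique factorization they agree up to order and units.
\end{proof}

\section{Rational Case}

\subsection{Linear Equations}

Let $S=\C[x,y]$ and $\n=(x,y)\subset S$. By the Artin--Rees lemma \cite[Corollary 10.10]{AM}, for each submodule $M\subset S^r$ there is $l\ge0$ such that
$$
M\cap\n^{N+l}S^r\subset\n^NM\qquad\text{for all }N .
$$
We need the following standard consequence.

\begin{lemma}\label{linear}
Let $\Lambda$ be an $r\times q$ matrix of polynomials, and let $w\in\Oo^q$ satisfy $\Lambda w=0$. For each $N$ there is $\tilde w\in S^q$ with $\Lambda\tilde w=0$ and $\tilde w\equiv w \bmod \m^N$.
\end{lemma}

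\begin{proof}
Take $l$ as above for $M=\Lambda S^q$, and $w'\in S^q$ with $w'\equiv w \bmod \m^{N+l}$. The polynomial vector $\Lambda w'=\Lambda(w'-w)$ lies in $M\cap\n^{N+l}S^r$. It therefore equals $\Lambda w''$ for some $w''\in\n^NS^q$. Put $\tilde w=w'-w''$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

We may assume the germ is not constant. Write it as $f/g$ with $f,g$ relatively prime, and factor the greatest common divisor of the coefficients of $\omega(f,g)$ in $\Oo$:
$$
h=p_1^{n_1}\cdots p_r^{n_r}\qquad(r\ge0).
$$
A change of coordinates $\phi$ replaces $\omega(f,g)$ by $\phi^*\omega(f,g)$, and hence $h$ by $h\circ\phi$. As $h$ is defined only up to a unit, Lemma \ref{model} allows us to suppose that {\it the $p_j$ are polynomials}. In these coordinates, let $N$ be the integer that Lemma \ref{path} assigns to $(f,g)$.

By Lemma \ref{crit} there are constants $(\alpha_j,\beta_j)\ne(0,0)$ such that the system
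\begin{equation}\label{system}
\alpha_jF+\beta_jG=p_j^{\,n_j+1}U_j,\qquad j=1,\dots,r,
\end{equation}
in the unknowns $F,G,U_1,\dots,U_r$ has a solution in $\Oo$ with $(F,G)=(f,g)$. Call a pair $(F,G)\in\Oo^2$ {\it admissible} if it is part of a solution. The system is linear and homogeneous, with polynomial coefficients. So the admissible pairs form a vector space, and by Lemma \ref{linear} there is an admissible pair of polynomials
$$
(\tilde f,\tilde g)=(f+a,\,g+b),\qquad a,b\in\m^N .
$$
The pairs $(a,b)$ and $(f+sa,g+sb)$, $s\in\C$, are then admissible as well.

We claim that any two admissible pairs $(F,G)$ and $(F^*,G^*)$ satisfy
$$
h\mid GF^*-FG^*\qquad\text{and}\qquad h\mid\omega(F,G).
$$
Fix $j$ and write $p=p_j$, $n=n_j$. By symmetry we may assume $\alpha_j\ne0$. With $c=-\beta_j/\alpha_j$ we have $F=cG+p^{n+1}U$ and $F^*=cG^*+p^{n+1}U^*$ for some $U,U^*\in\Oo$. Then
$$
GF^*-FG^*=p^{n+1}(GU^*-UG^*),\qquad \omega(F,G)=\omega(p^{n+1}U,G),
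$$
and both are divisible by $p^n$. The $p_j$ are pairwise relatively prime, so the claim follows.

Conditions (\ref{div}) are particular cases of the claim. By Lemma \ref{path}, $f/g$ is equivalent to the rational function $\tilde f/\tilde g$. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $\F$ have a non-constant meromorphic first integral. By Theorem \ref{t2}, some $\phi^*\F$ has a non-constant first integral $\tilde f/\tilde g$ with $\tilde f,\tilde g\in\C[x,y]$. Divide $\omega(\tilde f,\tilde g)$ by the greatest common divisor of its coefficients in $\C[x,y]$. The result is a polynomial 1-form with finitely many zeros, and it defines $\phi^*\F$ near the origin. Thus $\phi^*\F$ is the germ at $0$ of the algebraic foliation of $\mathbb P^2$ by the levels of $\tilde f/\tilde g$. \qed

\end{document}
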